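\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\h}{\mathfrak{h}}
\DeclareMathOperator{\wt}{wt}
\newcommand{\smalltree}[1]{\begin{tikzpicture}[baseline=(current bounding box.center),
  level distance=7mm,sibling distance=7mm,
  every node/.style={circle,draw,inner sep=1.5pt,font=\scriptsize}]#1\end{tikzpicture}}

\title[A short proof of the edge-weighted hook formula]{A short proof of the edge-weighted hook formula for labelled trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hook formula, increasing tree, edge contraction, combinatorial bijection}

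\begin{document}

\begin{abstract}
F\'eray, Goulden and Lascoux showed that a sum of hook weights over unordered increasing trees, in two families of indeterminates, has a closed product form. Their proof uses an intricate bijection, and Carrell later found three further proofs. We give a shorter proof, which consists of contracting the edge between the vertices $1$ and $2$. Summing over the trees with a given contraction produces the first factor of the product, and induction produces the others. We also give a short bijective proof, whose only operation is to exchange the fathers of two vertices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Hook formulas go back to Frame, Robinson and Thrall \cite{FRT}, who counted the standard tableaux of a given shape by dividing a factorial by a product of hook sizes. The increasing labellings of a rooted tree are counted in the same way \cite[\S5.1.4, Exer.~20]{Knuth}. In a \emph{hook summation formula}, the tree is allowed to vary, and a product over its hooks is summed over a whole class of trees.

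The trees in this paper are \emph{unordered increasing trees}. Such a tree $T$ has a finite set of integers as its vertices, and is rooted at the smallest one. It is specified by choosing, for every other vertex $v$, a smaller vertex $f_T(v)$, called the \emph{father} of $v$. We then call $v$ a \emph{son} of $f_T(v)$. The \emph{hook} $\h_T(v)$ is the set of vertices whose path to the root contains $v$, so in particular $v\in\h_T(v)$. We write $\mcU_r$ for the set of these trees on $\N_r=\{1,\ldots,r\}$.

While studying Kerov's character polynomials, F\'eray and Goulden \cite{FG} found that, for $r\ge2$,
\begin{equation}\label{eq:FG}
\sum_{T\in\mcU_r}\prod_{v=2}^r x_{f_T(v)}\Big(1+\sum_{u\in\h_T(v)}(x_u-1)\Big)
=x_1\cdots x_r\prod_{i=1}^{r-2}(x_1+\cdots+x_r-i).
\end{equation}
They also showed that the terms of top degree give Cayley's enumeration of labelled trees by vertex degrees.

\subsection{The main result}

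Our purpose is to give a short proof of the following theorem of F\'eray, Goulden and Lascoux \cite[Theorem 1.1]{FGL}. It reduces to \eqref{eq:FG} on setting $y_{u,u}=x_u$, and $y_{v,u}=x_u-1$ for $v<u$.

\begin{theorem}\label{thm:main}
Let $r\ge2$, and take indeterminates $x_i$ $(1\le i\le r)$ and $y_{i,j}$ $(2\le i\le j\le r)$. Put
\[
\wt_y(T)=\prod_{v=2}^r\Big(x_{f_T(v)}\sum_{u\in\h_T(v)}y_{v,u}\Big),
\qquad
\alpha_i=(x_1+\cdots+x_i)\,y_{i,i}+x_i\sum_{j=i+1}^r y_{i,j}.
\]
Then
\begin{equation}\label{eq:main}
\sum_{T\in\mcU_r}\wt_y(T)=x_1\,y_{r,r}\prod_{i=2}^{r-1}\alpha_i.
\end{equation}
\end{theorem}

The proof in \cite{FGL} builds a bijection by repeatedly splicing trees, and inverts it through an analysis of auxiliary dependence graphs. Carrell \cite{Carrell} gave three more proofs. The first is a bijection with weighted Cayley trees, which are then enumerated by the matrix-tree theorem. The second compares two recursions, and relies on the same enumeration. The third \cite[Section 4]{Carrell}, the simplest earlier proof that we know, is an induction that attaches $r$ as a leaf. Each of the $r-1$ possible fathers gives a different substitution in the $y$ variables, and the resulting products have to be expanded, regrouped and recombined by a telescoping identity.

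We run the induction from the root instead, by contracting the edge $\{1,2\}$. The factor $\alpha_2$ then appears separately for each contracted tree. The induction hypothesis is used once, with the single substitution of $x_1+x_2$ for the root variable, and no sum of products is left to simplify.

Some of the ingredients have appeared before. The edge $\{1,2\}$ is \emph{deleted} in \cite[Section 4]{FG} and \cite[Section 3]{Carrell}, which leads to a convolution over subsets of the vertices. Carrell colours the edges at the root with two colours in order to deduce an identity of Strehl \emph{from} Theorem~\ref{thm:main}; see \cite[Theorem 1.3]{Carrell}. Merging the first few vertices into a root that carries their total weight is a known device for weighted random recursive trees; see, for example, \cite[Section 2]{PS}. We are not aware of an earlier proof of Theorem~\ref{thm:main} by contraction.

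\subsection{Outline of paper}

Section~\ref{sec:contract} contains the whole proof of Theorem~\ref{thm:main}, and uses no outside result. Section~\ref{sec:bijection} is an independent supplement, showing that the theorem also has a short bijective proof.

\section{Contracting an edge and a proof of the main result}\label{sec:contract}

\subsection{An operation on increasing trees}

Suppose that $r\ge3$, and let $\mcU'_r$ be the set of unordered increasing trees on $\{2,\ldots,r\}$. In every tree of $\mcU_r$, the father of $2$ is $1$.

\begin{definition}
The \emph{contraction} of $T\in\mcU_r$ is the tree $\overline T\in\mcU'_r$ obtained by merging $1$ and $2$ into a single root labelled $2$. That is, $f_{\overline T}(v)=\max\{f_T(v),2\}$ for $3\le v\le r$.
\end{definition}

To undo a contraction, we choose for each son of the root whether its father is to be $1$ or $2$. These choices are unrestricted, and they do not affect the hook of any vertex $v\ge3$. Figure~\ref{fig:fibre} shows an example.

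\begin{figure}[ht]
\centering
\begin{tabular}{c|cccc}
\smalltree{\node{2} child{node{3}} child{node{4}};}\quad{} &
\smalltree{\node{1} child{node{2}} child{node{3}} child{node{4}};} &
\smalltree{\node{1} child{node{2} child{node{3}}} child{node{4}};} &
\smalltree{\node{1} child{node{2} child{node{4}}} child{node{3}};} &
\smalltree{\node{1} child{node{2} child{node{3}} child{node{4}}};}
\end{tabular}
\caption{A tree $S\in\mcU'_4$, and the four trees $T$ with $\overline T=S$.}
\label{fig:fibre}
\end{figure}

Put $z=x_1+x_2$. For $S\in\mcU'_r$, let $\wt'(S)$ be the product
\[
\prod_{v=3}^r\Big(x_{f_S(v)}\sum_{u\in\h_S(v)}y_{v,u}\Big)
\]
with the root variable $x_2$ replaced by $z$.

\begin{lemma}\label{lem:fibre}
For every $S\in\mcU'_r$, we have
\[
\sum_{T:\ \overline T=S}\wt_y(T)=\frac{x_1\alpha_2}{z}\,\wt'(S).
\]
\end{lemma}

\begin{proof}
Let $w_1,\ldots,w_k$ be the sons of the root of $S$, where $k\ge1$. Write $\wt'(S)=z^kW$, where $z^k$ is the contribution of their fathers. The trees $T$ with $\overline T=S$ are given by the $2^k$ choices of $j_t=f_T(w_t)\in\{1,2\}$, for $t=1,\ldots,k$, and
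\[
\wt_y(T)=x_1W\cdot x_{j_1}\cdots x_{j_k}\sum_{u\in\h_T(2)}y_{2,u}.
\]
Sum this over all choices, one variable $y_{2,u}$ at a time. The variable $y_{2,2}$ is always present, so its coefficient is $x_1Wz^k$. A vertex $u\ge3$ lies in the hook of exactly one $w_t$, and $u\in\h_T(2)$ if and only if $j_t=2$. The other $k-1$ choices are free, so the coefficient of $y_{2,u}$ is $x_1Wx_2z^{k-1}$. The total is therefore
\[
x_1Wz^{k-1}\Big(z\,y_{2,2}+x_2\sum_{u=3}^r y_{2,u}\Big)=x_1\alpha_2\,z^{k-1}W.\qedhere
\]
\end{proof}

\begin{example}
For the tree $S$ of Figure~\ref{fig:fibre}, we have $k=2$ and $W=y_{3,3}y_{4,4}$. After removing the common factor $x_1W$, the four weights add up to
\[
x_1^2y_{2,2}+x_1x_2(y_{2,2}+y_{2,3})+x_1x_2(y_{2,2}+y_{2,4})+x_2^2(y_{2,2}+y_{2,3}+y_{2,4})=z\alpha_2.
\]
\end{example}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $r=2$, both sides of \eqref{eq:main} equal $x_1y_{2,2}$. For $r\ge3$, apply the theorem for $r-1$ to the trees on $\{2,\ldots,r\}$, with root variable $z$. Since $z+x_3+\cdots+x_i=x_1+\cdots+x_i$, this gives
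\[
\sum_{S\in\mcU'_r}\wt'(S)=z\,y_{r,r}\prod_{i=3}^{r-1}\alpha_i.
\]
Multiply by $x_1\alpha_2/z$. By Lemma~\ref{lem:fibre}, the result is \eqref{eq:main}.
\end{proof}

\section{Exchanging fathers and a bijective proof of the main result}\label{sec:bijection}

\subsection{Comparing coefficients}

As in \cite{FGL}, we put $\kappa(T)=\prod_{v=2}^r x_{f_T(v)}$ and expand in the $y$ variables. Both sides of \eqref{eq:main} are combinations of the monomials $y_{r,r}\prod_{v=2}^{r-1}y_{v,g(v)}$, where $g$ is a function on $\{2,\ldots,r-1\}$ with $v\le g(v)\le r$. Fix $g$, and let $D=\{v:g(v)>v\}$. The coefficient on the left is the sum of $\kappa(T)$ over
\[
\mathcal A_g=\{T\in\mcU_r:\ g(v)\in\h_T(v)\text{ for all }v\in D\}.
\]
The coefficient on the right is $x_1\prod_{v\in D}x_v\prod_{v\notin D}(x_1+\cdots+x_v)$, with $v$ ranging over $\{2,\ldots,r-1\}$. A tree in $\mcU_r$ is a free choice of $f_T(v+1)\in\N_v$ for $1\le v<r$, so this is the sum of $\kappa(T)$ over
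\[
\mathcal B_g=\{T\in\mcU_r:\ f_T(v+1)=v\text{ for all }v\in D\}.
\]
Thus \eqref{eq:main} follows from any $\kappa$-preserving bijection $\mathcal A_g\to\mathcal B_g$.

The idea of trading ancestors for edges $\{v,v+1\}$ is not new. Dobrow and Smythe showed that the depth of a vertex $k$ in a random increasing tree is distributed as the number of such edges with $v<k$, and Kuba and Wagner \cite{KW} proved this bijectively. The corresponding independence of the ancestors of one vertex in a weighted recursive tree is proved in \cite{HI}. In those results every $v$ is tested against the same descendant, whereas here each $v$ has its own descendant $g(v)$.

\subsection{An involution and the bijection}

\begin{definition}
Let $2\le v<u\le r$ and $T\in\mcU_r$. Let $w$ be the last vertex greater than $v$ on the path from $u$ to the root. Define $\sigma_{v,u}(T)$ by exchanging the fathers of $w$ and $v+1$. (Nothing changes if $w=v+1$.)
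\end{definition}

\begin{lemma}\label{lem:swap}
The map $\sigma_{v,u}$ is a $\kappa$-preserving involution of $\mcU_r$. If $T'=\sigma_{v,u}(T)$, then:
\begin{itemize}
\item[(a)] $\h_{T'}(i)=\h_T(i)$ for $i>v$, and $f_{T'}(i)=f_T(i)$ for $2\le i\le v$;
\item[(b)] $u\in\h_T(v)$ if and only if $f_{T'}(v+1)=v$.
\end{itemize}
\end{lemma}

\begin{proof}
Both $w$ and $v+1$ are greater than $v$, and both have fathers in $\N_v$. So $T'$ is an increasing tree, $\kappa$ is preserved, and no vertex of $\N_v$ changes its father. The edges with both ends greater than $v$ are also unchanged. These edges determine $w$ and the hooks of all vertices $i>v$, which gives (a) and shows that $\sigma_{v,u}$ is an involution. Finally, the path from $u$ to the root of $T$ is decreasing, so it contains $v$ exactly when $f_T(w)=v$. Since $f_T(w)=f_{T'}(v+1)$, this gives (b).
\end{proof}

\begin{proposition}
Let $\psi_g$ apply the involutions $\sigma_{v,g(v)}$, for $v\in D$, in increasing order of $v$. Then $\psi_g$ restricts to a $\kappa$-preserving bijection $\mathcal A_g\to\mathcal B_g$.
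\end{proposition}

\begin{proof}
By Lemma~\ref{lem:swap}, $\psi_g$ is a $\kappa$-preserving permutation of $\mcU_r$. Fix $v\in D$. By part (a), the steps before $\sigma_{v,g(v)}$ preserve the hook of $v$, and the steps after it preserve the father of $v+1$. Hence, by part (b), $g(v)\in\h_T(v)$ if and only if $f_{\psi_g(T)}(v+1)=v$. As this holds for every $v\in D$, we have $T\in\mathcal A_g$ if and only if $\psi_g(T)\in\mathcal B_g$.
\end{proof}

This completes the bijective proof of Theorem~\ref{thm:main}.

\begin{example}
Take $r=6$ and $(g(2),\ldots,g(5))=(6,5,4,5)$, so that $D=\{2,3\}$. Writing a tree as its list of fathers $(f_T(2),\ldots,f_T(6))$, one instance of $\psi_g$ is
\[
(1,1,2,3,4)\ \xrightarrow{\ \sigma_{2,6}\ }\ (1,2,1,3,4)\ \xrightarrow{\ \sigma_{3,5}\ }\ (1,2,3,1,4).
\]
\end{example}

\end{document}
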